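# Rigidity of the wonderful compactification of the symplectic group under projective deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Li proved that the wonderful compactification of a semisimple adjoint group is rigid under Fano deformation, and they expected that the Fano assumption could be removed. We remove it for $\mathrm{PSp}_{2n}$, $n\ge 3$: every Kähler deformation of the wonderful compactification of this group is isomorphic to it.

## 1. Introduction

We work over $\mathbb C$. A projective manifold $X$ is *rigid under projective deformation* if, in every smooth projective family over a connected base with one fiber isomorphic to $X$, all fibers are isomorphic to $X$. For non-uniruled manifolds this follows from local rigidity, by the separatedness of moduli (see [Li]). For uniruled manifolds it is much harder. The model result is the theorem of Hwang and Mok on rational homogeneous spaces of Picard number one ([HM98], [HM05]), proved with varieties of minimal rational tangents (VMRT).

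In higher Picard number, a smooth limit of a Fano manifold need not be Fano. Let $\bar G$ be the wonderful compactification [dCP] of a semisimple adjoint group $G$. It is Fano and locally rigid [BB]. Fu and Li [FL] proved that it is rigid in families *all of whose fibers are Fano*, and stated the expectation that it is rigid under projective deformation. Their proof uses the invariance of the nef, movable and pseudo-effective cones, which is not available for a non-Fano limit. Type $C$ needed a separate argument, because the VMRT-structure is then locally flat and has far more local symmetries than $\bar G$.

Some restriction on $G$ is necessary. For $G=\mathrm{PGL}_2\times\mathrm{PGL}_2$, splitting the Euler sequence specializes $\bar G=\mathbb P^3\times\mathbb P^3$ to $\mathbb P_{\mathbb P^3}(\mathcal O(-1)\oplus T(-1))$. Our main result confirms the expectation in type $C$.

**Theorem 1.1.** *Let $X$ be the wonderful compactification of $\mathrm{PSp}_{2n}$, $n\geq 3$. In a smooth proper family of Kähler manifolds over a connected base, if one fiber is isomorphic to $X$, then all fibers are. In particular, $X$ is rigid under projective deformation.*

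We do not treat the other simple groups, nor non-Kähler limits.

Here is an outline of the proof. As in [FL], the minimal rational curves, described in [BF], specialize without breaking. We use them to attach a lattice $M$ in the standard representation to a general point of the family. A singularity in a space of rational curves, which smoothness of the family forbids, shows that $M$ is self-dual up to a factor $t^c$ with $c\geq0$. If $c=0$, an averaging argument shows that the family is trivial.

If $c>0$, the group degenerates to its Lie algebra, and we obtain a polynomial map $\rho$ from $\mathfrak{sp}_{2n}$ to the central fiber. In the Fano case the VMRT is linearly non-degenerate, so $\rho$ is dominant. Here $\rho$ may have large fibers, and controlling them is the main difficulty. We prove that $\rho$ contracts no line of small degree, and deduce that a certain family of cubic curves specializes without breaking. The limit of this family is singular, which is again a contradiction.

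Section 2 sets up the curves and the lattice. Section 3 reduces the theorem to the case $c>0$. Section 4 studies contracted curves, and Section 5 completes the proof. The description of low-degree curves by their tangent vectors is parallel to the work of Achar and Henderson [AH] on the affine Grassmannian.

*Convention.* $(W,\omega)$ is a symplectic vector space of dimension $2n\ge6$, $G=\mathrm{PSp}(W)$ and $\mathfrak g=\mathrm{Sym}^2W$. We view elements of $\mathfrak g$ as endomorphisms, with $w^2(v)=\omega(w,v)w$. A Borel subgroup corresponds to a flag $W_1\subset\dots\subset W_{2n}$ with $W_i^\perp=W_{2n-i}$, and $\mathfrak n$ denotes the nilradical of its Lie algebra.

## 2. Rational curves and the lattice of minimal curves

### 2.1. Curves of small degree

Recall from [BK, Chapter 6] that $\mathrm{Pic}(X)$ is the weight lattice, the boundary divisors $D_1,\dots,D_n$ are the simple roots, and $-K_X$ is the sum of the positive roots and the simple roots. Curve classes form the coroot lattice $\mathbb Z^n$, and a curve meeting $G$ has dominant class. Put
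$$\beta_r=(1^r,0^{n-r}),\qquad \theta=\beta_1,\qquad \mu=\theta+\beta_2 .$$
A nonzero dominant class is some $\beta_r$, or $2\theta$, or is $\geq\mu$ in the dominance order. Write $\deg$ for the degree with respect to an ample divisor. Then $\theta$ has the least degree, and
$$\deg\beta_2<2\deg\theta,\qquad \deg\mu<2\deg\beta_2,\qquad \deg\mu<3\deg\theta. \tag{2.1}$$
The number $d_\beta=-K_X\cdot\beta-1$ equals $r(2n-r+1)$ for $\beta_r$ with $r<n$. It equals $n(n+1)+1$ for $\beta_n$, $4n+1$ for $2\theta$, and $6n-1$ for $\mu$.

Define the cones
$$V_r=\{\xi\in\mathfrak g:\ \xi^2=0,\ \operatorname{rk}\xi\le r\}\quad(r<n),\qquad V_n=\{\xi\in\mathfrak g:\ \xi^2\text{ is scalar}\}.$$
Then $\dim V_r=d_{\beta_r}$, and $V_1$ is the cone of squares $w^2$. A curve of class $\beta_r$ maps to a line in $\mathbb P\,\mathrm{End}(W)$. Hence those through $1\in G$ are the curves $u\mapsto[1+u\tau]$ with $\tau\in V_r\setminus V_{r-1}$.

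The Cayley transform identifies $\mathfrak g$ with a big cell of the Lagrangian Grassmannian $\mathrm{LG}(2n,4n)\supset\mathrm{Sp}(W)$. A curve of class $2\theta$ avoids $D_n$, so it lifts to a map of degree two to $\mathrm{LG}(2n,4n)$ (see [FL, Section 5.3]). In the big cell, a map of degree $\le2$ through the origin either lies in a line $\mathbb Cw^2$ or has the form
$$u\mapsto (S_0/u+S_1)^{-1}\in\mathrm{Sym}^2Q. \tag{2.2}$$
Here $Q\subset W$ is a plane, and $S_0,S_1$ are symmetric forms on $Q$ with $S_0$ nondegenerate.

**Lemma 2.1.** *Let $2\le l\le n$. A linear space of square-zero elements of $\mathfrak g$ of rank $\le l$ has dimension at most $\binom{l+1}2+\max(2,\lfloor l/2\rfloor)(n-l)$. A linear subspace of $V_n$ has dimension at most $\binom{n+1}2+1$.*

*Proof.* By Borel's fixed point theorem, we may assume that the space $P$ is stable under a Borel subgroup. Let $x_1,\dots,x_n,x_n^*,\dots,x_1^*$ be an adapted symplectic basis. In the first case, $P$ is spanned by monomials $x_ix_j$ ($i\le j$) and $x_ix_j^*$ ($i<j$), which we group by $j$.

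If $x_ix_j^*\in P$ and $x_{i'}x_j\in P$, the square-zero condition forces $i=i'$. By Borel stability, a group containing some $x_ix_j^*$ is therefore $\{x_1x_j,x_1x_j^*\}$. So the $j$-th group has at most $j$ elements. Moreover $x_{\lfloor l/2\rfloor+1}x_{l+1}\notin P$, since otherwise $P$ would contain an element of rank $l+1$. So for $j>l$ the group has at most $\max(2,\lfloor l/2\rfloor)$ elements.

In the second case, $P$ contains no coroot, hence no negative root vector. It meets the Cartan subalgebra in at most a line, and its nilpotent part is square-zero. ∎

### 2.2. Specializations

Since $h^{0,2}(X)=0$, a Kähler limit of $X$ is projective, and its ample line bundles extend to the nearby fibers. By local rigidity, it suffices to consider a smooth projective family $\mathcal X\to\Delta$ with $\mathcal X_t\simeq X$ for $t\ne0$, and to prove that $\mathcal X_0\simeq X$.

Let $K$ be the completed field of Puiseux series in $t$, with valuation ring $\mathfrak o$ and maximal ideal $\mathfrak m$. We regard $\mathcal X$ as an $\mathfrak o$-scheme with generic fiber $X_K$. The schemes used below descend to finite extensions of $\mathbb C[[t]]$. A bar denotes reduction modulo $\mathfrak m$.

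We have $\mathrm{Pic}(\mathcal X_0)=\mathrm{Pic}(X)$. Choose a relatively ample divisor $A$ which is a positive combination of the closures $\mathcal D_i$ of the $D_i$, and use it to measure degrees. The complement $\mathcal X^\circ=\operatorname{Spec}\mathcal O$ of $A$ is affine, with generic fiber $G_K$. A point of $G(K)$ is *integral* if it lies in $\mathcal X^\circ(\mathfrak o)$.

Fix a very general point $x_0\in\mathcal X_0$, so that all rational curves through it are free. Let $\mathbb D\subset G(K)$ be the open polydisc of points reducing to $x_0$. After a left translation, $1\in\mathbb D$. We use the following standard facts.

* A power series bounded by $1$ on an open polydisc has integral coefficients. So an analytic map from an open polydisc to integral points has constant reduction.
* A curve $f:\mathbb P^1_K\to X_K$ with coordinate $u$ has a reduction $\bar f:\mathbb P^1\to\mathcal X_0$, and $\deg\bar f\le\deg f$. Equality holds exactly when $f$ extends over $\mathfrak o$, and then the two classes agree.
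* If $f(0)=1$, then after rescaling $u$, the curve $f$ maps $\{|u|<1\}$ into $\mathbb D$ and $\bar f$ is nonconstant.
* Rational curves through $x_0$ deform to $X_K$, so their classes are dominant.

For $\beta=\beta_r,\ 2\theta,\ \mu$, take $i=r,\ 1,\ 2$ respectively. Let $\mathcal W_\beta$ be the $\mathfrak o$-scheme of maps $f:\mathbb P^1\to\mathcal X$ of class $\beta$ with $f(0)=1$, normalized so that the values of $1/u$ at the points of $f^*\mathcal D_i$ sum to zero. By freeness,
$$\mathcal W_\beta\ \text{ is smooth over }\mathfrak o\text{, of relative dimension } d_\beta. \tag{2.3}$$
We write $\tau(f)=f'(0)\in\mathfrak g_K$.

### 2.3. The lattice

Curves of class $\theta$ through $x_0$ cannot break. So $\mathcal W_\theta/\mathbb G_m$ is smooth and projective, with generic fiber $\mathbb P(W_K)$. By the rigidity of projective space [KO], it equals $\mathbb P(M)$ for a lattice $M\subset W_K$. We scale $M$ so that the $\mathfrak o$-points of $\mathcal W_\theta$ are the curves $1+uw^2$ with $w\in M$ primitive.

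The same construction applies to the curves $x(1+uw^2)$ through any $x$, and can be made over an étale neighborhood of the generic point of $\mathcal X_0$. It gives lattices $M(x)=h(x)M$ for $x\in\mathbb D$, where $h:\mathbb D\to\mathrm{GL}(W_K)$ is analytic and $h(1)=1$.

Let $\rho(\bar w^2)$ be the reduction of $1+w^2$, and put $\ell_\xi(u)=\rho(u\xi)$. We record three properties.

**(M1)** The map $\xi\mapsto\ell_\xi$ is an isomorphism from $V_1\setminus0$ onto the special fiber of $\mathcal W_\theta$. In particular, no nonzero $\kappa\in T_\xi V_1$ is killed by $d\rho$ at all points of the line $\mathbb C\xi$.

**(M2)** Each $\ell_\xi$ is immersed at $u=0$, by [Ke, Theorem 3.3].

**(M3)** The map $\rho$ is finite on $V_1$. If $\xi(s)$ is a polynomial curve of degree $d$ in $V_1$, then $s\mapsto\rho(\xi(s))$ has degree $d\deg\theta$.

For (M3), note that $A$ pulls back, on the universal family, to $\deg\theta$ times the section $u=\infty$.

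**Lemma 2.2.** *Let $\gamma$ be a rational curve in $X_K$ with $\gamma(0)=1$, $\gamma(\{|u|<1\})\subset\mathbb D$ and $\deg\gamma<2\deg\theta$. Then $M(\gamma(u))=M$ for $|u|<1$.*

*Proof.* Put $H(u)=h(\gamma(u))^{-1}$. If $H$ has integral coefficients, then $\det H$ is a unit and we are done. Otherwise there is $\varepsilon\in\mathfrak m$ such that $H(\varepsilon s)$ is integral with nonconstant polynomial reduction $\bar H(s)$.

For $w\in M$ and $x\in\mathbb D$, the point $x(1+(h(x)w)^2)$ is integral, so its reduction is $\rho(\bar w^2)$. Hence $\gamma(\varepsilon s)(1+w^2)$ reduces to $\rho((\bar H(s)\bar w)^2)$. For general $w$ this has degree $\ge2\deg\theta$ by (M3). But a right translate of $\gamma$ has the same degree as $\gamma$, a contradiction. ∎

Apply the lemma repeatedly to minimal curves, at all points of $\mathbb D$. For $w_i\in M$, the product $\prod(1+u_iw_i^2)$ is then integral when all $|u_i|<1$. It is polynomial in the $u_i$, so it is also integral when all $|u_i|\le1$. Thus
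$$\text{the group generated by the }1+w^2,\ w\in M,\text{ consists of integral points.} \tag{2.4}$$
This group is bounded. The trace of $(1+w^2)(1+w'^2)$ is $2n-\omega(w,w')^2$, so $\omega(M,M)\subset\mathfrak o$. Write $\omega|_M=t^c\omega'$ with $c\ge0$ and $\bar\omega'\neq0$. The number $c$ is the same at all very general points.

## 3. Reduction to the flat case

**Proposition 3.1.** *The form $\bar\omega'$ is nondegenerate.*

*Proof.* Let $I\subset M$ be a saturated isotropic submodule of rank two. By (2.4), the points $1+\xi$ with $\xi\in\mathrm{Sym}^2I$ are integral. This defines $\rho$ and the lines $\ell_\xi$ on $\mathrm{Sym}^2\bar I$.

We claim that $\ell_{\bar N}$ is nonconstant for every primitive $N\in\mathrm{Sym}^2I$. Otherwise $1+uN$ maps a disc of radius $>1$ into $\mathbb D$. By (2.1) and Lemma 2.2, the lattice is constant on this disc. So $(1+uN)(1+\xi)=1+uN+\xi$ is integral there, and $\rho$ is invariant under translation by $\bar N$ on $\mathrm{Sym}^2\bar I$. The binary form $\bar N=ww'$ is tangent to $V_1$ at $w^2$, which contradicts (M1).

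By the claim, $\tau(f)\in\mathrm{Sym}^2M$ for every $f\in\mathcal W_{\beta_2}(\mathfrak o)$. So $\tau$ is a morphism over $\mathfrak o$.

The general line in $\mathrm{Sym}^2\bar I$ has class $\beta_2$ or $\theta$. If it had class $\theta$, (M1) would give a rational map $\mathrm{Sym}^2\bar I\to V_1$, homogeneous of degree one and preserving the lines. It would be regular by (M3), hence linear. Since $V_1$ contains no plane, it would have a kernel, against the claim. So the class is $\beta_2$.

Let $\mathcal V\subset\mathrm{Sym}^2M$ be the $\mathfrak o$-scheme of elements of rank two with $\omega'$-isotropic image. It is smooth over the hyperplane section of $\mathrm{Gr}(2,M)$ defined by $\omega'$, and this section is flat over $\mathfrak o$. Near a general element of $\mathrm{Sym}^2\bar I$, the rule $N\mapsto1+uN$ is a morphism $\mathcal V\to\mathcal W_{\beta_2}$ with left inverse $\tau$. By (2.3), $\mathcal V$ is smooth over $\mathfrak o$ there. But if $\bar\omega'$ is degenerate, we can choose $\bar I\subset\ker\bar\omega'$, and this is a singular point of the hyperplane section. ∎

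After conjugation, we may assume that $M=t^{c/2}(W\otimes\mathfrak o)$. Put $\Lambda=\mathrm{Sym}^2M=t^c(\mathfrak g\otimes\mathfrak o)$.

**Proposition 3.2.** *If $c=0$, then $\mathcal X_0\simeq X$.*

*Proof.* A suitable product of $\dim G$ transvection subgroups is étale over $G$ at the origin. So (2.4) gives $\mathcal O\subset\mathfrak o[G]$, and hence a morphism $\rho:G\to\mathcal X_0^\circ$.

Suppose that $\rho$ is not dominant. Chains of minimal curves that start at $x_0$ and meet at very general points stay in $\rho(G)$. So there is a nonconstant rational function on $\mathcal X_0$ which is constant on general minimal curves [Ko, IV.4]. A general minimal curve avoids its indeterminacy locus, so it is disjoint from a general level divisor.

The $\mathcal D_i$ span a subgroup of finite index in $\mathrm{Pic}(\mathcal X_0)$. Thus a multiple of that level divisor is cut out on $\mathcal X_0^\circ$ by a nonconstant regular function $\bar F$, with $F\in\mathcal O$. A general minimal curve meets $\mathcal X_0^\circ$ in an affine line on which $\bar F$ has no zero. So $\bar F$ is constant on it, and hence on $\rho(G)$.

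The Reynolds operator $\int:K[G]\to K$ maps $\mathfrak o[G]$ to $\mathfrak o$ and commutes with reduction. Therefore $\bar F(x_0)=\overline{\int F}$. As $\int$ is bi-invariant, the right side does not depend on the very general point $x_0$. This is a contradiction.

So $\rho$ is dominant, and therefore $\mathcal O=\mathfrak o[G]$. Since $H^0(\mathcal X,mA)=\mathcal O\cap H^0(X_K,mA)$ for all $m$, we get $\mathcal X\simeq X\times\operatorname{Spec}\mathfrak o$. ∎

From now on we assume $c>0$, and we derive a contradiction.

## 4. Contracted curves

### 4.1. The map $\rho$

Let $\|\cdot\|$ be the norm on $\mathfrak g_K$ with unit ball $\Lambda$, and identify $\Lambda/\mathfrak m\Lambda$ with $\mathfrak g$. By (2.4), $\exp\Lambda$ consists of integral points. Reduction gives a polynomial map $\rho:\mathfrak g\to\mathcal X_0^\circ$, under which the group law becomes addition.

We call $\ell_\xi(u)=\rho(u\xi)$ the *line* of $\xi$. We say that $\xi\neq0$ is *contracted* if $\ell_\xi$ is constant. The degree of $\ell_\xi$ is lower semicontinuous in $\xi$, and is at most $\deg\beta_r$ on $V_r$.

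By Proposition 3.1, we may take $h$ with values in $\mathrm{Sp}(W_K)$. For $x\in\mathbb D$ and $\eta\in\Lambda$, the point $x\exp(\mathrm{Ad}\,h(x)\,\eta)$ is integral, so
$$x\exp(\mathrm{Ad}\,h(x)\,\eta)\ \text{ reduces to }\ \rho(\bar\eta). \tag{4.1}$$

If $x\in\mathbb D\cap\exp\Lambda$, then $M\subset M(x)$ by (2.4). Equality holds because both lattices have the same $c$. So if $\rho$ contracts a curve $\gamma(u)$ through $0\in\mathfrak g$, there is a regular map $\bar H(u)\in\mathrm{Sp}(W)$ with $\bar H(0)=1$ and
$$\rho(\gamma(u)+\eta)=\rho(\bar H(u)\cdot\eta)\qquad(\eta\in\mathfrak g). \tag{4.2}$$

Put $\pi=d\rho_0$. Differentiating (4.1) in $x$ gives a linear map $\delta:\ker\pi\to\mathfrak g$, the reduction of $dh$, such that
$$d\rho_\eta\big(\kappa+[\delta(\kappa),\eta]\big)=0\qquad(\kappa\in\ker\pi,\ \eta\in\mathfrak g). \tag{4.3}$$

The image of $\delta$ lies in some $\mathfrak n$. To see this, use the Cartan decomposition over the strict henselization at the generic point of $\mathcal X_0$. It lets us write $h=t^{-\nu}h_1t^{\nu}$, with $\nu$ a cocharacter and $h_1$ regular along $\mathcal X_0$. A lift of $\kappa\in\ker\pi$ lies in $\mathfrak mT_1\mathcal X$, so $dh_1$ sends it into $\mathfrak g\otimes\mathfrak m$. Hence $\delta(\kappa)$ has only positive $\nu$-weights.

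### 4.2. A family of cubic curves

Let $Q\subset W$ have dimension three, with $\omega_Q:=\omega|_Q\ne0$. Let $S_0,S_1$ be symmetric forms on $Q$, with $S_0$ nondegenerate. The Cayley transform of $t^c(S_0/u+S_1)^{-1}$ is a curve through $1$, whose poles are the zeros of $\det(S_0/u+S_1+\tfrac12t^c\omega_Q)$.

Let $\mathcal V$ be the $\mathfrak o$-scheme of triples $(Q,S_0,S_1)$ such that $S_1+\frac12t^c\omega_Q$ has rank $\le1$. This condition means that $S_1$ descends to the plane $Q/\ker\omega_Q$ and satisfies there
$$\det S_1=-\tfrac14t^{2c}\,\mathrm{Pf}(\omega_Q)^2. \tag{4.4}$$
So $\mathcal V$ is normal, of relative dimension $6n-1$. Its special fiber is integral, and is **singular along $S_1=0$**.

A general $K$-point of $\mathcal V$ gives a curve with two simple poles. One is at $u=\infty$ and has residue of rank two, and the other has residue of rank one. So the curve has class $\mu$. Points with $\bar S_1=0$ reduce to the lines of the elements $S_0^{-1}$. In particular,
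$$\deg\ell_\xi\le\deg\mu\quad\text{whenever }\operatorname{rk}\xi\le3. \tag{4.5}$$

### 4.3. Contracted curves of small rank

**Lemma 4.1.** *Suppose that $V_r$ has no contracted element.*

*(i) If $\xi\in V_r$ and $\ell_\xi$ has class $\beta_r$, then $\xi\mapsto\ell_\xi$ is an immersion of $V_r$ into $\mathcal W_{\beta_r}$ at $\xi$.*

*(ii) If $S\subset\mathfrak g$ is a normal irreducible cone whose general line has class $\beta_r$, then there is a linear map $\varphi$ with $\varphi(S)\subset V_r$ and $\ell_{\varphi\xi}=\ell_\xi$ for all $\xi\in S$.*

*Proof.* If $f\in\mathcal W_{\beta_r}(\mathfrak o)$ had $\|\tau(f)\|>1$, the leading term of $\tau(f)$ would be contracted. So $\tau$ reduces to a morphism $\bar\tau$ from the special fiber to $V_r$, with $\bar f=\ell_{\bar\tau(\bar f)}$. It is a left inverse of $\xi\mapsto\ell_\xi$, which proves (i).

For (ii), the map $\varphi(\xi)=\bar\tau(\ell_\xi)$ is rational and homogeneous of degree one. The coefficients of $\ell_\eta$ are homogeneous polynomials on $V_r$ with no common nonzero zero, so they define a finite map. Thus $\varphi$ is integral over $\mathbb C[S]$. It is therefore regular, and so linear. ∎

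**Lemma 4.2.** *No element of rank $\le3$ is contracted. If $n\geq4$ and $\deg\beta_4<\deg\mu$, no square-zero element of rank four is contracted.*

*Proof.* Let $\kappa$ be such an element, put $Q=\operatorname{Im}\kappa$, and apply (4.2) to $\gamma(u)=u\kappa$. For $q\in Q$ we get
$$\ell_{\kappa+q^2}(u)=\rho\big(u(\bar H(u)q)^2\big).$$
The left side has degree $\le\deg\mu<3\deg\theta$. By (M3), $\bar H(u)q$ is constant. So $\rho$ is invariant under translation by $\kappa$ on $\mathrm{Sym}^2Q$. If $\operatorname{rk}\kappa\le2$, then $\kappa=ww'$, which contradicts (M1).

Thus Lemma 4.1 applies to $V_1$ and $V_2$. By (ii), the general line of a plane contained in $V_2$ has class $\beta_2$, because $V_1$ contains no plane. By (i), it now suffices to find a plane in $V_2\cap\mathrm{Sym}^2Q$ along which $\kappa$ is tangent to $V_2$. Choose $0\ne p\in\ker\omega_Q$. In a suitable basis, $\kappa$ is one of the following, and each is the velocity at $s=0$ of the curves shown, which lie in $V_2$:

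* $\kappa=p^2+vw$: the curves $(a+s)p^2+b\,(v+sw/2b)^2$;
* $\kappa=pv+w^2$: the curves $ap^2+b\,p\,w_s+s\,w_s^2$, where $w_s=w+sv/b$;
* $\kappa=v_1w_1+v_2w_2$ with $Q$ isotropic: the curves $a(v_1+sw_1/2a)^2+b(v_2+sw_2/2b)^2$.

As $(a,b)$ varies, the initial points fill a dense subset of a plane. ∎

**Lemma 4.3.** *A linear subspace $P\subset\mathfrak g$ without contracted elements, whose general line has class $2\theta$, has dimension at most $2n+1$.*

*Proof.* We first show that $\rho$ contracts no conic $\gamma$ of the form (2.2). If $S_1$ is proportional to $S_0$, this is Lemma 4.2. Otherwise there is $v\in\mathrm{Sym}^2Q$ of rank one with $\operatorname{tr}(S_0v)=0$ and $\operatorname{tr}(S_1v)=1$. Then $v-\gamma(u)\in V_1$ for all $u$.

By (4.2), $\rho$ is constant on the curve $\bar H(u)\cdot(v-\gamma(u))$ in $V_1$. By (M3), this curve is the point $v$. Differentiating at $u=0$ shows that $\kappa=\gamma'(0)$ satisfies $\kappa=-[\delta(\kappa),v]\in T_vV_1$. Then (4.3) gives $(1-s)\,d\rho_{sv}(\kappa)=0$, against (M1).

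So $\rho$ contracts no nonconstant germ of degree $\le2$. As in Lemma 4.1, the Cayley coefficients of curves in $\mathcal W_{2\theta}$ are then regular over $\mathfrak o$. Hence the lines of $P$ lift to germs $\varphi_1(\xi)u+\varphi_2(\xi)u^2+\cdots$ of degree $\le2$, with $\varphi_j$ a homogeneous polynomial of degree $j$ on $P$.

The image of $\varphi_1$ is a linear space of matrices of rank $\le2$. So it has dimension $\le3$ or lies in some $w\cdot W$. On $\ker\varphi_1$ the germs are double lines, and $\varphi_2$ is a finite map to $V_1$. If $\operatorname{rk}\varphi_1(\xi')=2$, then $\varphi_2(\xi'+s\xi)\in\mathrm{Sym}^2\operatorname{Im}\varphi_1(\xi')$ for $\xi\in\ker\varphi_1$, so $\varphi_2(\xi)$ lies in the same space. Consequently $\dim\ker\varphi_1$ is at most $2n$, $2$ or $1$, according as the image of $\varphi_1$ has dimension $\le1$, dimension $2$ or $3$, or dimension $\ge4$. ∎

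### 4.4. The cones $V_r$

**Proposition 4.4.** *Let $n\ge4$ and $\deg\beta_r<\deg\mu$. Then $V_r$ has no contracted element.*

*Proof.* We use induction on $r$. By Lemma 4.2, we may assume that $r\ge5$ or $r=n=4$. Suppose that the closed cone $\Sigma\subset V_r$ of contracted elements is nonzero. By induction, $\Sigma\cap V_{r-1}=0$.

Let $f(u)=[1+u\tau]$ be a $K$-curve of class $\beta_r$ which maps $\{|u|<1\}$ into $\mathbb D$, and assume $\|\tau\|>1$. Such curves exist, by rescaling a lift of an element of $\Sigma$. Choose $\varpi\in\mathfrak m$ with $\|\varpi\tau\|=1$. Then $\kappa=\overline{\varpi\tau}$ lies in $\Sigma$.

Write $\tau^2=\lambda^2$, so that $|\lambda|\le1$, and $\lambda=0$ if $r<n$. Put $Q=\operatorname{Im}(\tau+\lambda)$, an isotropic subspace of dimension $r$, and choose a Lagrangian $J\supset Q$. For $\xi\in\mathrm{Sym}^2J$,
$$[1+u(\tau+\xi)]=f(u)\Big(1+\frac{u\xi}{1+\lambda u}\Big). \tag{4.6}$$

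**Step 1. For $|u|<1$, the matrix $H(u)=h(f(u))^{-1}$ maps $J\cap M$ into $M$.**

Otherwise, for some $\varepsilon\in\mathfrak m$, the restriction of $H(\varepsilon s)$ to $J\cap M$ has nonconstant polynomial reduction $\bar H(s)$. Take $\xi\in\Lambda\cap\mathrm{Sym}^2J$ with $\tau+\xi/\varepsilon\in V_r$. By (4.6) and (4.1), the corresponding curve has a reduction $s\mapsto\rho(s\,\bar H(s)\cdot\bar\xi)$. This reduction has degree $\le\deg\beta_r<\deg\mu$.

Taking $\xi=q^2$ with $q\in Q$, we see from (M3) and (2.1) that $\bar H$ is constant on $\bar Q$. This settles the case $r=n$.

For $r<n$, take $\xi=qw$, with $w\in J$ and $q\in Q$ isotropic for the form $\tau^{-1}$. Then $\tau+\xi/\varepsilon\in V_r$. Choose $w$ so that $w(s)=\bar H(s)\bar w$ is nonconstant, with leading coefficient $w_\infty$. The possible $\bar q$ form a quadric cone of rank $r\geq5$, which contains planes. As in Lemma 4.2, we can therefore choose $q$ so that the line of $\bar qw_\infty$ has class $\beta_2$.

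The curve $s\,\bar q\,w(s)$ lies in $V_2$ and has degree $\ge2$. As in (M3), its image under $\rho$ has degree $\ge2\deg\beta_2>\deg\mu$. This is a contradiction.

**Step 2. A family of curves degenerating to lines.**

Let $\mathfrak p_J$ be the Lie algebra of the stabilizer of $J$. For an integral $\eta\in\mathfrak p_J$ and $|\varpi|<|a|\le1$, let $\Psi_a(f)$ be the curve with tangent vector
$$\mathrm{Ad}\big(\exp(\varpi\eta/a)\big)(a\tau)=a\tau+\xi .$$
Here $\xi\in\Lambda\cap\mathrm{Sym}^2J$ and $\bar\xi=[\bar\eta,\kappa]$. By (4.6) and Step 1, the germ of $\Psi_a(f)$ is a power series in $u$, $a$ and $\varpi/a$ with integral coefficients. So its reduction depends regularly on $a\in\mathbb C$. The value at $a=0$ is the line of $[\bar\eta,\kappa]$, and this is also the reduction for any $a$ with $|\varpi|<|a|<1$.

The vectors $[\bar\eta,\kappa]$ fill the linear space $P=\bar Q\cdot\bar J$, and their lines have degree $\le\deg\beta_r$. We claim that the general one has class $\beta_r$.

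Put $l=r-1$. Take $N\in\mathrm{Sym}^2\bar Q$ of rank $l$, and a subspace $I\subset\operatorname{Im}N$ of codimension $\lfloor l/2\rfloor$ with $N\in I\cdot\operatorname{Im}N$. Take a linear map $\psi$ from $\operatorname{Im}N/I$ to a complement of $\bar Q$ in $\bar J$. The elements $(1+\psi)N(1+\psi)^{\mathsf T}$ lie in $P\cap V_l$, so this cone has dimension at least
$$e=\tbinom{l+2}2-1+\lfloor l/2\rfloor(n-l-1).$$
It contains no contracted element. Hence a general subspace $P'\subset P$ of dimension $e$ contains none either. If $r=n=4$, we take instead $P'=P$ and $e=10$, using Lemma 4.2.

In all cases $e>2n+1$, and $e$ exceeds the bound of Lemma 2.1 for $V_l$. By Lemma 4.3, the general line of $P'$ does not have class $2\theta$. By Lemma 4.1(ii), it does not have class $\beta_j$ with $j<r$. No other class is cheaper than $\beta_r$, so the claim follows.

**Step 3. Comparison of volume forms.**

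By the claim, for general $\eta$ and $|\varpi|<|a|<1$, the curve $\Psi_a(f)$ is an $\mathfrak o$-point of $\mathcal W_{\beta_r}$ with $\|\tau\|>1$. So $\tau$ has a pole along some component $Y$ of the special fiber. Now let $f$ reduce to a general point of $Y$. Then $\kappa$ defines a rational map $z:Y\dashrightarrow\Sigma$.

The generic fiber $V_r\setminus V_{r-1}$ carries a regular $G$-invariant top form $\Omega$. For $r<n$ it is the Kirillov–Kostant volume form, of weight $m=\frac12\dim V_r$ under scaling. For $r=n$ it is the product of $d\operatorname{tr}(\tau^2)$ with the volume form along the orbits, of weight $m=\binom{n+1}2+2$. Rescale $\Omega$ so that its reduction $\bar\Omega$ on $Y$ is regular and nonzero.

Choose $J$ and a general $\eta$ as regular functions of $Q$, locally on the isotropic Grassmannian. If $r=n$, work on a cover on which $\lambda$ is defined. Step 2 gives maps $\Psi_a$, $a\in\mathbb C$, from a neighborhood of a general point of $Y$ to the special fiber of $\mathcal W_{\beta_r}$. They are regular in $a$, including at $a=0$. They take values in $Y$, as we see by deforming $\eta$ to $0$.

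Conjugation by $\exp(\varpi\eta(Q)/a)$ acts by elements of $G$ on the fibers of $\tau\mapsto Q$, and it moves $Q$ by a map congruent to the identity. So its Jacobian is $1$ modulo $\mathfrak m$, and
$$\Psi_a^*\bar\Omega=a^m\bar\Omega .$$
On the other hand, $\Psi_0$ factors through $z$ up to a finite cover, so it has rank $\le\dim\Sigma$. Thus $\Psi_a^*\bar\Omega$ vanishes to order at least $\dim V_r-\dim\Sigma$ at $a=0$. We obtain
$$\dim\Sigma\ge\dim V_r-m. \tag{4.7}$$

Finally we use a theorem of Lazarsfeld [La, Theorem 2.2]. It states that if $E\to F$ is a map of constant rank $r$ between vector bundles on a projective variety $Z$, and $E^*\otimes F$ is ample, then $\dim Z\le\operatorname{rk}E+\operatorname{rk}F-2r$. Apply it to the nilpotent part of $\mathbb P\Sigma$, where the rank is constantly $r$. We get:

* if $5\le r<n$, then $\dim\Sigma\le2(2n-r)+1<\frac12\dim V_r$;
* if $r=n\ge5$, then $\dim\Sigma\le2n+2<\binom{n+1}2-1$;
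* if $r=n=4$, then $\Sigma$ has no nonzero nilpotent element, so $\dim\Sigma\le1$.

Each case contradicts (4.7). ∎

## 5. Rigidity

### 5.1. Lines of rank three

**Lemma 5.1.** *For $0\ne y\in\mathfrak n$ we have $\dim\pi([y,\mathfrak g])\ge n$. The inequality is strict if $y^2=0$.*

*Proof.* Let $w\neq0$. If $\kappa\in\ker\pi\cap w\cdot W$ and $\delta(\kappa)w=0$, then (4.3) and (M1) give $\kappa=0$. So $\ker\pi\cap w\cdot W$ injects into $\mathfrak nw$.

Let $y^d\ne0=y^{d+1}$. The image $I$ of $y^d$ is isotropic, of dimension $b$ say, and $\ker y^d=I^\perp$. Let $j$ be maximal with $I\cap W_j=0$. Then $y^d$ kills $W_j$, so $I$ embeds isotropically in $W_j^\perp/W_j$, and $b\le n-j$. Hence there is a nonzero $w\in I\cap W_{n-b+1}$, and $\dim\mathfrak nw\le n-b$.

For an $\mathfrak{sl}_2$-triple through $y$, the space $w\cdot I^\perp$ has positive weights, so it lies in $[y,\mathfrak g]$. Its image under $\pi$ has dimension at least $(2n-b)-(n-b)=n$. If $d=1$, then $[y,\mathfrak g]$ also contains $wv$, where $yv=w$, and $v\notin I^\perp$. ∎

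**Proposition 5.2.** *The line of a general element of rank three has class $\mu$.*

*Proof.* Let $S$ be the cone of elements of rank $\le3$. It is normal of dimension $6n-3$, and it lies on no quadric. By Lemma 4.2, the map $\xi\mapsto\ell_\xi$ is finite on $S$. So the class $\beta$ of its general line satisfies $d_\beta\ge6n-3$.

Suppose that $\beta\ne\mu$. By (4.5), $\deg\beta<\deg\mu$, and the values of $d_\beta$ leave only $\beta=\beta_k$ with $4\le k\le n$. By Proposition 4.4 and Lemma 4.1(ii), there is a linear map $\varphi:\mathfrak g\to\mathfrak g$ with $\varphi(S)\subset V_k$ and $\ell_{\varphi\xi}=\ell_\xi$ on $S$.

**Step 1. Every nonzero $\varphi\xi-\xi$ is contracted.**

Let $\Phi$ be the second derivative of $\rho$ at $0$ in local coordinates. Since $S$ lies on no quadric, $\pi\varphi=\pi$ and $\Phi(\varphi\xi,\varphi\eta)=\Phi(\xi,\eta)$ on all of $\mathfrak g$. By (4.3), $\Phi(\kappa,\eta)=-\pi[\delta(\kappa),\eta]$ for $\kappa\in\ker\pi$.

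Put $L=\ker\delta$. By (4.3), $\rho$ is invariant under translation by $L$. By Lemma 5.1, $L=\ker\pi\cap\ker\Phi$. Hence $\varphi^{-1}(L)\subset L$, and therefore $\varphi(\mathfrak g)+L=\mathfrak g$.

Put $y(\xi)=\delta(\varphi\xi-\xi)$ and $\mathfrak y=y(\mathfrak g)\subset\mathfrak n$. The invariance of $\Phi$ reads
$$\pi[y(\xi),\varphi\eta]+\pi[y(\eta),\xi]=0 .$$
Since $\pi[y(\xi),L]=0$, it follows that
$$\pi[y(\xi),\mathfrak g]=\pi[\mathfrak y,\xi]\qquad(\xi\in\mathfrak g). \tag{5.1}$$

Suppose that $y\ne0$. Let $i$ be minimal such that $y(v^2)\ne0$ for some $v\in W_i$. By (5.1), $[\mathfrak y,\mathrm{Sym}^2W_{i-1}]\subset\ker\pi$. If some $y_0\in\mathfrak y$ did not kill $w\in W_{i-1}$, the leading coefficient of $(\exp(sy_0)w)^2$ would be a nonzero square in $\ker\pi$, against (M2).

So $\mathfrak y$ kills $W_{i-1}$, and $\mathfrak yv\subset W_{i-1}\cap W_{i-1}^\perp$. Thus $\dim[\mathfrak y,v^2]\le n$. Equality is possible only if $i=n+1$, and then all elements of $\mathfrak y$ have square zero. In both cases, (5.1) for $\xi=v^2$ contradicts Lemma 5.1. Hence $y=0$, that is, $\varphi\xi-\xi\in L$ for all $\xi$.

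**Step 2. A contracted element of $V_k$.**

Put $E=\varphi(\mathfrak g)$. Since $E+L=\mathfrak g$ and $L\cap V_k=0$, we have $\dim E\ge\dim V_k$. As $S$ lies on no quadric, $E\subset V_n$, so Lemma 2.1 excludes $k=n$. For $k<n$, all elements of $E$ have square zero, for the same reason.

The Zariski tangent space of $S$ at any square is $\mathfrak g$. If $N=\varphi(w^2)$ had rank $k$, we would get $E\subset T_NV_k=[\mathfrak g,N]$, with equality by dimension. But $[\mathfrak g,N]$ contains a nonzero semisimple element. So the generic rank $l$ of $\varphi(w^2)$ is at most $k-1\le n-2$.

On a modification of $\mathbb P(W)$, the images of the $\varphi(w^2)$ extend to a subbundle $\mathcal I\subset W\otimes\mathcal O$ of rank $l$. Pairing with $w$ gives a section of $\mathcal I^*(1)$. Since $\mathcal I^*$ is globally generated,
$$c_l(\mathcal I^*(1))\cdot c_1(\mathcal O(1))^{2n-1-l}>0 .$$
Hence the set of $[w]\in\mathbb P(W)$ with $\varphi(w^2)w=0$ has dimension at least $2n-1-l>n-1$.

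For such $w$, the element $\varphi(w^2)-w^2$ has square zero and rank $\le k$. It lies in $L$, so it vanishes, and $w^2\in E$. As $E$ is square-zero, these vectors $w$ are pairwise orthogonal. They thus lie in a Lagrangian subspace, which contradicts the dimension bound. ∎

### 5.2. Proof of Theorem 1.1

By Proposition 3.2, it remains to exclude $c>0$. Consider the scheme $\mathcal V$ of Section 4.2, near a general point of the locus $S_1=0$ in its special fiber. By Proposition 5.2, the curves it parametrizes do not break there. We get a morphism $\sigma$ from a neighborhood of this point to $\mathcal W_\mu$. On generic fibers $\sigma$ is injective, and both have dimension $6n-1$. So $\sigma$ is birational onto a component, and is an open immersion over $K$.

We show that $\sigma$ does not contract the special fiber. At a general point of that fiber $S_1$ has rank one, and the curve is
$$u\mapsto\rho\Big(uN+\frac{u\,w^2}{1+bu}\Big),$$
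with $N\in V_2$, $w^2\in V_1$ and $b$ general. By rescaling $u$, take $b=1$, and replace $N$ by $\varepsilon N$. As $\varepsilon\to0$, the curve tends to $\rho(uw^2/(1+u))$ in the coordinate $u$, and to $\rho(w^2+vN)$ in the coordinate $v=\varepsilon u$.

The first limit has a pole at $u=-1$, so $b$ is determined by the curve. The first limit also determines $w^2$, by (M1). For general $w$, the point $\rho(w^2)$ is very general and has the same lattice. So Lemma 4.2 applies at that point, and the second limit determines $N$ up to finitely many choices. By semicontinuity, the map from the parameters to the curves is generically finite for general $\varepsilon$.

Thus $\sigma$ has no exceptional divisor. Since $\mathcal V$ is normal and $\mathcal W_\mu$ is smooth, van der Waerden's purity theorem and Zariski's main theorem show that $\sigma$ is an open immersion. By (2.3), the special fiber of $\mathcal V$ is then smooth at our point. This contradicts (4.4). Hence $c=0$ and $\mathcal X_0\simeq X$. ∎

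## References

[AH] P. Achar, A. Henderson, *Geometric Satake, Springer correspondence, and small representations*, arXiv:1108.4999.

[BB] F. Bien, M. Brion, *Automorphisms and local rigidity of regular varieties*, Compositio Math. 104 (1996), 1–26.

[BF] M. Brion, B. Fu, *Minimal rational curves on wonderful group compactifications*, J. Éc. polytech. Math. 2 (2015), 153–170.

[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[dCP] C. De Concini, C. Procesi, *Complete symmetric varieties*, Lecture Notes in Math. 996, Springer, 1983, 1–44.

[FL] B. Fu, Q. Li, *Rigidity of wonderful group compactifications under Fano deformations*, arXiv:2007.00275.

[HM98] J.-M. Hwang, N. Mok, *Rigidity of irreducible Hermitian symmetric spaces of the compact type under Kähler deformation*, Invent. Math. 131 (1998), 393–418.

[HM05] J.-M. Hwang, N. Mok, *Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under Kähler deformation*, Invent. Math. 160 (2005), 591–645.

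[Ke] S. Kebekus, *Families of singular rational curves*, J. Algebraic Geom. 11 (2002), 245–256.

[KO] S. Kobayashi, T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. 13 (1973), 31–47.

[Ko] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[La] R. Lazarsfeld, *Some applications of the theory of positive vector bundles*, Lecture Notes in Math. 1092, Springer, 1984, 29–61.

[Li] M.-L. Li, *Locally rigid implies globally rigid in Kähler geometry*, arXiv:2604.26329.
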